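\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{The Weak Energy Condition Along Cosmological Solutions of $f(T,B)$ Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} Energy-condition bounds on $f(T,B)$ gravity have been obtained at the present epoch, or along prescribed or fitted expansion histories. I ask whether the dark energy fluid can obey the weak energy condition (WEC) with $\omega\simeq-1$ on an open set of solutions of the field equations, from high redshift to the infinite future. For a flat dust universe I answer this for the power law, mixed power law and logarithmic models. The answer is yes for $f=-T+\alpha B^n+\beta T^m$: for every $\epsilon>0$ and every finite $z_1$, an open set of parameters has an open set of solutions with $\rho_{de}>0$ and $0<1+\omega<\epsilon$ at all redshifts $-1<z\le z_1$. It is no for $f=-T+\alpha B^nT^m$ with $m+n<1$ and $f_{BB}>0$, and for $f=-T+\alpha\log(B/B_0)$. For these two families I find the exact parameter region in which a positive-measure set of solutions keeps the WEC at all late times. I then prove that no model in this region has a solution with $1/4\le\Omega_{m0}\le1/3$ and $-1\le\omega\le-0.9$ for $0\le z\le150$.
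\end{abstract}

\maketitle

\section{Introduction}

The expansion of the universe is speeding up \cite{sn}, and the cause may lie in a new form of energy or in a modification of gravity. Teleparallel theories take the second route and describe gravity by torsion. Letting the Lagrangian depend on the torsion scalar $T$ and on the boundary term $B$ gives $f(T,B)$ gravity \cite{bbw}, which contains both $f(T)$ and $f(R)$ gravity. Power law and mixed power law Lagrangians were studied in \cite{bc}.

Energy conditions \cite{he} are a common test of such theories \cite{santos}. Bhattacharjee \cite{source} applied them to the power law, mixed power law and logarithmic $f(T,B)$ models. Using today's cosmographic parameters, he reported for each model parameter values with $\rho_{de}>0$ and $\rho_{de}+p_{de}$ small and positive at $z=0$. Energy conditions have also been examined along prescribed expansion histories \cite{zubair,kadam} and, recently, along best fits to early and late universe data \cite{alomar}. Another recent fit finds a crossing of the phantom divide \cite{pati}. These studies concern single instants or particular histories. They leave open whether the field equations preserve the WEC.

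The local dynamics near de Sitter space is better understood. Its stability was studied in \cite{bza,pal}, and Liu, Gao and Razzaq \cite{liu} computed the de Sitter eigenvalues of both power law families. In $f(R)$ gravity, Motohashi, Starobinsky and Yokoyama \cite{msy} showed that a heavy scalaron makes $\omega$ cross $-1$ infinitely often in the future. Their mechanism is my starting point. What I add is the connection between the far future and the observed past. Theorem \ref{thm:power} constructs power law models in which the WEC holds with $\omega$ arbitrarily close to $-1$, from any given redshift onward. Theorems \ref{thm:mixed} and \ref{thm:log} determine when the other two families can keep the WEC, and show that their past is then far from $\omega=-1$. I know of no earlier result of either kind.

The paper has the following plan. Section \ref{II} reduces the field equations to an autonomous system. Section \ref{III} gives a late-time criterion for the WEC for general $f$. Section \ref{IV} treats the three models, and Section \ref{V} contains the conclusions.

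\section{$f(T,B)$ Gravity}\label{II}

I set $8\pi G=1$ and use the action
\begin{equation}
\mathcal S=\int d^4x\,e\left[\tfrac12 f(T,B)+\mathcal L_m\right],
\end{equation}
where $e$ is the determinant of the tetrad. The Ricci scalar is $R=-T+B$, so $f=-T$ gives general relativity. For the flat FLRW tetrad $\mathrm{diag}(1,a,a,a)$ one has $T=6H^2$ and $B=6(\dot H+3H^2)$. The Friedmann equation is \cite{bc,liu}
\begin{equation}\label{fried}
\rho=\Phi(T,B)+3H\dot f_B,\qquad \Phi=\tfrac12\left(f-Bf_B-2Tf_T\right).
\end{equation}
Here $\rho>0$ is the density of pressureless matter. For $H>0$, the second Friedmann equation follows from (\ref{fried}) and matter conservation.

Let a prime denote $d/dx$, where $x=\ln a^3+\text{const}$, and put
\begin{equation}
E=3H^2=\frac T2,\qquad b=\frac B6=E+\frac{E'}2 .
\end{equation}
Then $3H\dot f_B=3Ef_B'$, and the field equations become
\begin{equation}\label{system}
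\rho=\Phi+3E\left[2f_{TB}E'+f_{BB}\left(6E'+3E''\right)\right],\qquad \rho'=-\rho .
\end{equation}
I assume that $f$ is smooth with $f_{BB}\neq0$ for $T,B>0$. In the models below this means $\alpha\ne0$ and $n\neq0,1$. Eq.~(\ref{system}) is then a smooth autonomous system for $(E,E',\rho)$ in the region $E,b,\rho>0$. Solutions that differ by a shift of $x$ are regarded as the same.

The effective dark energy fluid is defined by writing the equations in Einstein form:
\begin{equation}
D\equiv\rho_{de}=E-\rho,\qquad p_{de}=-E-E',\qquad \omega=\frac{p_{de}}{\rho_{de}}=-1-\frac{D'}D .
\end{equation}
I also write $\Omega_m=\rho/E$ and $\Omega_{de}=D/E$. Throughout, $f$ is the full Lagrangian, including the Einstein term.

\section{Energy Conditions}\label{III}

Since $\rho_{de}+p_{de}=-D'$, the WEC for the dark energy fluid reads
\begin{equation}\label{wec}
WEC\Longleftrightarrow D\ge0\quad\text{and}\quad D'\le0 .
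\end{equation}
It implies $E\ge\rho$ and $E'<0$, and hence the WEC for the total fluid.

I call a solution \emph{persistent} if it exists and obeys (\ref{wec}) for all sufficiently large $x$. I call a model \emph{admissible} if the data $(E,E',\rho)$ of its persistent solutions form a set of positive Lebesgue measure. In a model that is not admissible, the WEC can be kept only by tuning the data with infinite precision.

The de Sitter points are the equilibria $(E_*,0,0)$ with $E_*>0$ and $\Psi(E_*)=0$, where $\Psi(E)=\Phi(2E,6E)$. Expand (\ref{system}) in $h=E-E_*$. The coefficient of $h''$ is $9Ef_{BB}$. Since $\Phi_B=-3Ef_{BB}-2Ef_{TB}$ at such a point, the coefficient of $h'$ is
\[
3\Phi_B+6Ef_{TB}+18Ef_{BB}=9Ef_{BB}
\]
as well. Therefore
\begin{equation}\label{local}
h''+h'+\mu h=O(h^2+h'^2+\rho),
\end{equation}
where, with all quantities evaluated at the de Sitter point,
\begin{equation}\label{mu}
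\mu=\frac{d\Psi/dE}{9Ef_{BB}}=-\frac{2\left(f_T+2Tf_{TT}+9Tf_{TB}+9Tf_{BB}\right)}{9Tf_{BB}} .
\end{equation}
For $f(R)$ gravity, $9H^2\mu$ is the squared scalaron mass, and $\mu>1/4$ is the oscillation criterion of \cite{msy}. The first step is a region that the flow cannot leave and in which the WEC holds.

\begin{lemma}\label{lem:cone}
Let $0<\mu_0\le\mu\le1/4$, and let $C>0$ be the constant implied in (\ref{local}). Put $\lambda=-h'/h$, $\gamma=h+\rho/h$ and $L=8C/\mu_0$. For every sufficiently small $\delta>0$, the nonempty open set
\begin{equation}
\mathcal C=\left\{h>0,\ \ \rho>0,\ \ \gamma<\delta,\ \ \mu/2<\lambda<1/2-L\gamma\right\}
\end{equation}
is invariant toward the future. In it, $D>E_*$ and $0<1+\omega<\delta/(2E_*)$.
\end{lemma}

\begin{proof}
In $\mathcal C$ and on its two faces in $\lambda$, Eq.~(\ref{local}) gives
\[
\left|\lambda'-(\lambda^2-\lambda+\mu)\right|\le2C\gamma,\qquad
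\gamma'=-\lambda h-(1-\lambda)\frac\rho h\le-\frac\mu2\gamma .
\]
So $\gamma$ decreases, and $h$ stays positive because $\lambda$ is bounded. On the face $\lambda=\mu/2$ we have $\lambda'\ge\mu/2-2C\delta>0$. On the face $\lambda=1/2-L\gamma$ we have $\lambda^2-\lambda+\mu\le L^2\gamma^2$, so
\[
(\lambda+L\gamma)'\le L^2\gamma^2+2C\gamma-4C\gamma<0
\]
once $L^2\delta<2C$. This proves invariance. If also $\delta<\mu_0/2$, then $D=E_*+h-\rho>E_*$, and $-D'=h(\lambda-\rho/h)$ lies in $(0,\delta/2)$.
\end{proof}

\begin{theorem}\label{thm:late}
Every persistent solution either has $E\to0$ or converges to a de Sitter point. For a given de Sitter point the following hold.
\begin{enumerate}
\item If $\mu<0$, the solutions converging to it have measure zero.
\item If $0<\mu\le1/4$, an open set of persistent solutions converges to it.
\item If $\mu>1/4$, then $\dot H$ changes sign infinitely often on all solutions converging to it, with at most one exception.
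\end{enumerate}
\end{theorem}

\begin{proof}
On a persistent solution $E$ decreases to a limit $E_*\ge0$, so $E'$ is integrable. Suppose $E_*>0$. By (\ref{system}), $|E''|$ is bounded at late times whenever $-E_*/2\le E'\le0$. If $E'$ did not tend to zero, it would cross some fixed interval $[-2\epsilon,-\epsilon]$ in this range infinitely often. Each crossing would add at least a fixed amount to $\int|E'|dx$, which is impossible. So $E'\to0$. Then $E''\to-\Psi(E_*)/(9E_*f_{BB})$, and this limit must vanish.

The eigenvalues at the de Sitter point are $-1$ and $-\frac12\pm\sqrt{1/4-\mu}$. For $\mu<0$ the point is a saddle with a two-dimensional stable manifold, which proves the first item. The second follows from Lemma \ref{lem:cone}.

Let $\mu=1/4+\nu^2$ with $\nu>0$. A converging solution has $h,h'=O(\ee^{-3x/8})$, so the right side of (\ref{local}) is $O(\ee^{-3x/4})$. Variation of constants gives
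\[
h=c\,\ee^{-x/2}\cos(\nu x+\varphi)+O(\ee^{-3x/4}),
\]
together with the differentiated formula for $h'$. If $c\ne0$, then $h'$ changes sign infinitely often.

Now take two solutions with $c=0$, shifted so that they have the same $\rho(x)$. Their difference $y$ satisfies $y,y'=O(\ee^{-3x/4})$ and
\[
y''+y'+\mu y=O(\ee^{-3x/4})(|y|+|y'|).
\]
Hence $Y=\ee^x[(y'+y/2)^2+\nu^2y^2]$ obeys $|Y'|\le\text{const}\cdot\ee^{-3x/4}Y$ and tends to zero. Gronwall's inequality forces $Y\equiv0$.
\end{proof}

\section{Constraints on $f(T,B)$ Gravity Models}\label{IV}

Planck, combined with low-redshift data, gives $\Omega_{m0}\simeq0.31$ and a constant equation of state $\omega=-1.03\pm0.03$ \cite{planck}. I shall say that a solution has a \emph{$\Lambda$-like past} if
\begin{equation}\label{past}
\tfrac14\le\Omega_{m0}\le\tfrac13,\qquad -1\le\omega\le-0.9\quad\text{for }0\le z\le150 .
\end{equation}
The question for each family is whether an admissible model can have such a solution.

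The negative results use three instants of this past. Define
\begin{equation}\label{u}
u=\frac Eb=\frac2{1-\omega\Omega_{de}},\qquad d=2-u,\qquad r=\frac D\rho .
\end{equation}
Then $E'/E=-2(1-1/u)$, so the WEC implies $u>1$. A persistent solution cannot have $\lim u>2$, since $E$ would then fall below $\rho\propto\ee^{-x}$.

\begin{lemma}\label{lem:three}
A solution with a $\Lambda$-like past has three instants $x_1<x_2<x_3$ at which, with subscripts denoting values there,
\begin{gather}
d_1>0,\quad d_1'>0;\qquad 0<d_2<0.02,\quad d_2'<0.016;\qquad 0.62<d_3\le0.8,\quad d_3'>0.108;\label{dvals}\\
\frac{D_2}{D_1}\le1,\qquad 0.51<\frac{D_3}{D_2}\le1,\qquad \frac{E_1}{E_2}>497,\qquad 50<\frac{E_2}{E_3}<263 .\label{Evals}
\end{gather}
Moreover, $\Omega_{de}\le1/101$ at $x_2$ and $\Omega_{de}\ge1/2$ at $x_3$.
\end{lemma}

\begin{proof}
We have $r'/r=-\omega\in[0.9,1]$. Today $2\le r\le3$, and at $z=150$ we have $r\le3\cdot151^{-2.7}<4\times10^{-6}$. So $r$ runs through the three intervals
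\[
[5\times10^{-6},10^{-5}],\qquad[1/200,1/100],\qquad[1,2].
\]
Each takes an $x$-length between $\ln2$ and $(\ln2)/0.9$. By the mean value theorem, choose $x_i$ in the $i$th interval so that $d'(x_i)$ equals the mean slope of $d$ there.

From $d=2|\omega|r/(1+r+|\omega|r)$ we get
\[
\frac{1.8\,r}{1+1.9\,r}\le d\le\frac{2r}{1+2r}.
\]
The increase of $d$ is thus positive on the first interval, below $0.0107$ on the second, and at least $3/4-2/3=1/12$ on the third. This gives (\ref{dvals}).

Next, $-1/9\le d\ln D/d\ln r\le0$. So $D$ is nonincreasing and $D_3/D_2\ge400^{-1/9}>0.51$. The remaining bounds follow from $E/D=1/\Omega_{de}=1+1/r$.
\end{proof}

\subsection{Power Law Model: $f(T,B)=-T+\alpha B^n+\beta T^m$}

For this model (\ref{system}) reads
\begin{equation}\label{powereq}
\rho=E-W-U+\frac Eb\,U',\qquad W=\tfrac12\beta(2m-1)T^m,\qquad U=\tfrac12\alpha(n-1)B^n .
\end{equation}
A de Sitter point has $E_*=W_*+U_*$, and (\ref{mu}) gives
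\begin{equation}\label{powermu}
\mu=\frac2n\left[(1-m)\frac{E_*}{U_*}+m-n\right],
\end{equation}
in agreement with the eigenvalues in \cite{liu}.

A small $n$ makes the $B^n$ term nearly a cosmological constant, but it normally makes $\mu$ large. The idea is to use a steep negative power of $T$ to cancel most of the bracket in (\ref{powermu}). For $k\ge1$ and $E_*>0$, take
\begin{equation}\label{corner}
m=-k,\qquad \alpha=-\frac{2c\,E_*}{(1-n)(6E_*)^n},\qquad
\beta=\frac{2(c-1)E_*(2E_*)^k}{2k+1},\qquad c=\frac{k+1}{k+9n/8}.
\end{equation}
Then $U_*=cE_*$ and $W_*=(1-c)E_*$, so $E_*$ is a de Sitter point with $\mu=1/4$. For $0<n<8/9$ the model has $f_{BB}>0$ and $f_T<0$, and $f/T\to-1$ at high curvature.

\begin{theorem}\label{thm:power}
Fix $k\ge1$, $\Omega_{m0}\in(0,1)$ and a finite $z_1>0$. There is $n_0>0$ such that for $0<n<n_0$ the model (\ref{corner}) has a nonempty open set of solutions with
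\begin{equation}\label{goal}
\rho_{de}>0\quad\text{and}\quad0<1+\omega<\frac1{2k}\qquad\text{for all }-1<z\le z_1 .
\end{equation}
Here $z=0$ is the instant at which $\Omega_m=\Omega_{m0}$. The same holds for a nonempty open set of parameters $(\alpha,\beta,n,m)$ arbitrarily near (\ref{corner}).
\end{theorem}

\begin{proof}
Choose units with $E_*=1$, and write $E=1+h$ and $\rho=\tau^2$. Eq.~(\ref{powereq}) becomes
\begin{equation}\label{scaled}
\rho=E+(c-1)E^{-k}-c\,b^n+nc\,Eb^{n-2}\left(E'+\tfrac12E''\right).
\end{equation}
The small parameter $n$ multiplies the highest derivative. As usual in singular perturbation theory, I construct an approximate solution and control the error by an energy estimate. The estimate has to be uniform up to the infinite future, $\tau=0$.

\emph{Step 1: the limit $n=0$.} Eq.~(\ref{scaled}) reduces to
\[
\tau^2=\Psi_0(E)=E+\frac{E^{-k}}k-\frac{k+1}k .
\]
The function $\Psi_0$ is strictly convex with a double zero at $E=1$, so $\Psi_0(1+h)=h^2\psi(h)$ with $\psi$ smooth and positive. The map $h\mapsto h\sqrt{\psi(h)}$ has positive derivative for $h\ge0$. Inverting it gives a solution $h=\tau\eta_0(\tau)$, with $\eta_0$ smooth and positive for $\tau\ge0$.

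On this solution $D=(k+1-E^{-k})/k\ge1$. Convexity gives $-E'=\Psi_0/(d\Psi_0/dE)\le E-1$. Hence $b>0$, and for $\tau>0$
\begin{equation}\label{limit}
0<-D'=-E^{-k-1}E'\le(E-1)E^{-k-1}<\frac1{\ee k}.
\end{equation}
Also $-D'/\tau\to\eta_0(0)/2>0$ as $\tau\to0$. Thus $-D'/\tau$ has a positive lower bound on every compact interval $[0,\tau_1]$.

As $\tau$ increases, $\Omega_m$ increases from $0$ to $1$. Let $\Omega_m=\Omega_{m0}$ at $\tau_0$, and fix $\tau_1>\tau_0(1+z_1)^{3/2}$.

\emph{Step 2: a regular form of the equation.} Multiply (\ref{scaled}) by $2b^{2-n}/(cE)$ to get
\[
n\left(h''+h'+\tfrac14h\right)+\Theta(h,h',\rho,n)=0,
\]
\[
\Theta=n\left(h'-\tfrac14h\right)+\frac{2b^{2-n}}{cE}\left[E+(c-1)E^{-k}-cb^n-\rho\right].
\]
The function $\Theta$ is smooth, including at $n=0$. Since $1-k(c-1)=9nc/8$, the part of the square bracket linear in $h,h'$ is $nc\,(h/8-h'/2)$. So $\Theta$ has no constant term and no term linear in $h$ or $h'$.

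Put $\tau=s^2$, $h=s^2\eta(s)$ and $v=s\eta_s$. Since $s'=-s/4$,
\[
h'=-\tau\left(\frac\eta2+\frac v4\right),\qquad
h''+h'+\frac h4=\frac{\tau^2}{16}\Delta\eta,\qquad \Delta=\partial_s^2+\frac1s\partial_s .
\]
The equation is therefore
\begin{equation}\label{radial}
n\,\Delta\eta+\mathcal G(\eta,v,\tau,n)=0,\qquad \mathcal G=16\,\Theta/\tau^2 .
\end{equation}
By Taylor's theorem $\mathcal G$ is smooth up to $\tau=0$. At $n=0$ it equals $32b^2[\eta^2\psi(\tau\eta)-1]/(cE)$. For every $v$ and every $\tau\ge0$, this has a simple zero with positive slope at $\eta=\eta_0(\tau)$. Let $v_0=s\,\partial_s\eta_0$. Near the curve $(\eta_0,v_0,\tau)$, $0\le\tau\le\tau_1$, we can then write
\[
\mathcal G=(\eta-\eta_0)\,\Gamma(\eta,v,\tau)+n\,\mathcal H(\eta,v,\tau,n),
\]
with $\Gamma>0$ and $\mathcal H$ smooth.

\emph{Step 3: the uniform estimate.} Let $\Gamma_0(\tau)$ and $\mathcal H_0(\tau)$ be the values of $\Gamma$ and $\mathcal H$ on that curve at $n=0$. Define
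\[
\eta_1=-\frac{\Delta\eta_0+\mathcal H_0}{\Gamma_0}.
\]
Because $\Delta=4\,\partial_\tau\tau\partial_\tau$, both $\eta_1$ and $\Delta\eta_1$ are smooth functions of $\tau$ on $[0,\tau_1]$. Substituting $\eta=\eta_0+n\eta_1+\xi$ in (\ref{radial}) gives
\[
n\Delta\xi+\Gamma_0\xi=\mathcal R\equiv-n^2\Delta\eta_1-(n\eta_1+\xi)(\Gamma-\Gamma_0)-n(\mathcal H-\mathcal H_0).
\]
Pick a small $s_2>0$. Solve toward increasing $s$, that is, toward the past, with $\xi(s_2)=0$ and $\xi_s(s_2)=-n$. Put
\[
J^2=\xi_s^2+\frac{\Gamma_0\,\xi^2}n .
\]
In this step $C$ denotes constants independent of $n$ and $s_2$.

As long as $J\le\sqrt n$, we have $|\xi|\le Cn$. Both $|\Gamma-\Gamma_0|$ and $|\mathcal H-\mathcal H_0|$ are then at most $C(n+J)$, so $|\mathcal R|\le Cn(n+J)$. Consequently
\[
\frac12\frac{dJ^2}{ds}=-\frac{\xi_s^2}s+\frac{\xi_s\mathcal R}n+\frac{\xi^2}{2n}\frac{d\Gamma_0}{ds}\le C(n^2+J^2).
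\]
The only singular term has the favourable sign. Since $J(s_2)=n$, Gronwall's inequality gives $J\le Cn$. For small $n$ this is below $\sqrt n$, so the solution and the bound extend to $s=\sqrt{\tau_1}$.

It follows that $\eta-\eta_0$ and $v-v_0$ are $O(n)$, uniformly in $s$ and $s_2$. Now
\[
D=1+\tau\eta-\tau^2,\qquad -\frac{D'}\tau=\frac\eta2+\frac v4-\tau ,
\]
so both are within $O(n)$ of their values in Step 1. By (\ref{limit}) and the lower bound after it, there is $n_0$, independent of $s_2$, such that for $n<n_0$ the inequalities in (\ref{goal}) hold on $s_2^2\le\tau\le\tau_1$. Since $\omega<0$, $\Omega_m$ is strictly monotonic there, and it equals $\Omega_{m0}$ at a point that tends to $\tau_0$ as $n\to0$. After decreasing $n_0$, the redshift $z_1$ occurs at some $\tau<\tau_1$.

\emph{Step 4: the future.} Fix $n<n_0$ and let $s_2\to0$. At $s=s_2$ we have $v=-ns_2+O(s_2^2)$, while $\eta$ tends to a positive constant. The quantities of Lemma \ref{lem:cone} are
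\[
\lambda=\frac12+\frac v{4\eta}=\frac12-\frac{ns_2}{4\eta}+O(s_2^2),\qquad
\gamma=\tau\left(\eta+\frac1\eta\right)=O(s_2^2).
\]
Take $\delta<1/k$ small enough for that lemma. For sufficiently small $s_2$ the solution lies in $\mathcal C$ at $s_2$. It therefore obeys (\ref{goal}) at all later times.

\emph{Step 5: openness.} The argument needs only strict inequalities on a compact time interval, followed by membership of the open set $\mathcal C$. Both survive small changes of the data. They also survive small changes of the parameters that keep $\mu\le1/4$, because the constants in Lemma \ref{lem:cone} are locally uniform. By (\ref{powermu}), $(n,k,E_*,\mu)$ are local coordinates on parameter space, with $c=(k+1)/(k+n+n\mu/2)$. The nearby models with $\mu<1/4$ thus form a nonempty open set.
\end{proof}

For $k\ge5$ and $z_1\ge150$, with $\Omega_{m0}$ in the range (\ref{past}), these solutions have a $\Lambda$-like past. For $k\ge17$ they have $-1<\omega<-0.97$ throughout. The scale $E_*$ is free and can be used to match $H_0$. Since $-1<\omega<-1/2$, the dark energy fluid also obeys the dominant energy condition and violates the strong one at all these times.

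\subsection{Mixed Power Law Model: $f(T,B)=-T+\alpha B^nT^m$}

I make two standard assumptions. The first is $\sigma\equiv m+n<1$, so that the Einstein term dominates at high curvature. The second is $f_{BB}>0$, the analogue of the Dolgov--Kawasaki stability condition \cite{dk}. Define
\begin{equation}
P=\frac{2(1-\sigma)}{1-n},\qquad Q=\frac{2\sigma-1}n,\qquad K=2^{m-1}6^nn(n-1)\alpha>0 .
\end{equation}
The correction $F=\alpha B^nT^m$ is proportional to $u^{-n}E^\sigma$. Eq.~(\ref{fried}) gives
\[
D=\tfrac12(n+2m-1)F-\tfrac n2E\,(F/b)' .
\]
Using $E'/E=-2(1-1/u)$, this becomes
\begin{equation}\label{mixedeq}
u'=Q-Pu+Z,\qquad Z=\frac{D\,u^nE^{-\sigma}}K .
\end{equation}
A de Sitter point exists exactly when $P>Q$. It is then unique, with $E_*^{1-\sigma}=K(P-Q)$ and
\begin{equation}
\mu=2(1-\sigma)(P-Q),
\end{equation}
again in agreement with \cite{liu}.

\begin{theorem}\label{thm:mixed}
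Let $m+n<1$ and $f_{BB}>0$.
\begin{enumerate}
\item[(a)] The model is admissible if and only if
\begin{equation}\label{mixedwindow}
n<1\qquad\text{and}\qquad-P\le P-Q\le\frac1{8(1-\sigma)} .
\end{equation}
\item[(b)] If the model has a solution with a $\Lambda$-like past, then it is not admissible. In fact it has at most one persistent solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Under the WEC, $u>1$ and $0\le Z\le u^nE^{1-\sigma}/K$. If $n>1$, then $P<0$ and
\begin{equation}\label{nlarge}
u'\ge Q-P=\frac{n+1-2\sigma}{n(n-1)}>0 .
\end{equation}
A persistent solution would then have $u\to\infty$, which is impossible.

So let $n<1$, which gives $P>0$. If a persistent solution has $E\to0$, then $Z=o(u)$, and (\ref{mixedeq}) gives $u\to Q/P$. This requires $1\le Q/P\le2$, that is, $-P\le P-Q\le0$. Every other persistent solution converges to the de Sitter point, which requires $P>Q$. Theorem \ref{thm:late} now shows that (\ref{mixedwindow}) is necessary, and that it is sufficient when $P>Q$.

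It remains to prove sufficiency when $u_\infty=Q/P\in[1,2]$. With $y=u-u_\infty$,
\[
y'=-Py+Z,\qquad \frac{\Omega_m'}{\Omega_m}=1-\frac2u,\qquad -\frac{D'}E=2\left(1-\frac1u\right)-\Omega_m .
\]
Fix a small $\delta>0$. Start with $0<y<\delta$ and with $E$ so small that $u^nE^{1-\sigma}/K<P\delta$ for $1\le u\le3$. As long as $\Omega_m<1$, $E$ decreases, $0<Z<P\delta$, and $y$ stays in $(0,\delta)$.

If $u_\infty>1$, then $E$ decays exponentially. So $\int Z\,dx$ and $\int y\,dx$ are bounded independently of the initial $\Omega_m$. Since $\Omega_m'/\Omega_m\le y$, a small enough initial $\Omega_m$ stays below $1-1/u_\infty$ for ever, and the WEC holds.

If $u_\infty=1$ and $\delta$ is small, then both $\Omega_m$ and $\Omega_m/E^{1-\sigma}$ decrease. For a small enough initial $\Omega_m$ we therefore have $P\Omega_m<Z$ for ever. Then $(y-\Omega_m)'>-P(y-\Omega_m)$, so the inequality $y>\Omega_m$ is preserved. It gives $-D'/E=2y/(1+y)-\Omega_m>0$. In both cases the data used fill an open set.

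(b) Lemma \ref{lem:three} gives $u_3'<0$, so (\ref{nlarge}) excludes $n>1$. I shall show that $P-Q>1/[8(1-\sigma)]$. By the proof of (a), every persistent solution then converges to a de Sitter point with $\mu>1/4$, and Theorem \ref{thm:late} gives the claim.

Suppose instead that $P-Q\le1/[8(1-\sigma)]$. With $A=2P-Q$, Eq.~(\ref{mixedeq}) reads $Z=A-Pd-d'$. Since $Z_3>0$, (\ref{dvals}) gives
\begin{equation}\label{Abound}
A>0.62P+0.108,
\end{equation}
and hence
\[
Z_1<A,\qquad Z_2>A-0.02P-0.016>0.85A,\qquad Z_3<A .
\]
On the other hand, the definition of $Z$ and $D_3/D_2>0.51$ give
\begin{equation}\label{Z3}
Z_3>0.43\,A\left(\frac{E_2}{E_3}\right)^{\sigma}\left(\frac{u_2}{u_3}\right)^{-n},\qquad \frac{1.98}{1.38}<\frac{u_2}{u_3}<\frac2{1.2}.
\end{equation}

If $\sigma>1/2$, then (\ref{Z3}) gives $Z_3>0.43\cdot7\cdot0.6\,A>A$, a contradiction. So $\sigma\le1/2$ and $P-Q\le1/4$. This rules out $0<n<1$, for which $P>1$ and $Q\le0$. Hence $n<0$.

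If $\sigma>1/4$, then $Z_3>0.43\cdot50^{1/4}A>A$, again a contradiction. So $\sigma\le1/4$ and $A-P\le1/6$. Therefore
\begin{equation}\label{Z3upper}
Z_3<0.38A+0.62(A-P)-0.108<0.38A .
\end{equation}
For $\sigma\ge0$ this contradicts (\ref{Z3}).

Finally let $\sigma<0$. Then $Q>(1-\sigma)/|n|=P(1+|n|)/(2|n|)$, and (\ref{Abound}) yields
\[
P\left(0.88-\frac1{2|n|}\right)>0.108 .
\]
It follows that $|n|>0.56$ and that $|n|<2(1-\sigma)/P<16.3\,(1+|\sigma|)$. Comparing the first two instants,
\[
0.85<\frac{Z_2}{Z_1}\le497^{-|\sigma|}\left(\frac2{1.98}\right)^{|n|}<\exp\left[-6.2|\sigma|+0.164(1+|\sigma|)\right],
\]
so $|\sigma|<0.055$. Now (\ref{Z3}) gives
\[
Z_3>0.43\cdot263^{-0.055}\left(\frac{1.98}{1.38}\right)^{0.56}A>0.387A,
\]
which contradicts (\ref{Z3upper}).
\end{proof}

The case $m=0$ is $f=-T+\alpha B^n$, for which (\ref{mixedwindow}) says $n\le-1/2$ or $8/9\le n<1$. Part (b) then shows that the $B^n$ term alone cannot do what Theorem \ref{thm:power} achieves.

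\subsection{Logarithmic Model: $f(T,B)=\alpha\log(B/B_0)+\beta T$}

Here $\alpha,\beta\ne0$, and $B_0>0$ is the scale needed to make the logarithm dimensionless. Eq.~(\ref{system}) becomes
\begin{equation}\label{logeq}
-\beta E-\rho=-\frac\alpha2\left[\ln\frac{6b}{B_0}-1+u'+2(u-1)\right].
\end{equation}
In terms of $\chi=2\beta E_*/\alpha$, the de Sitter points and their values of $\mu$ are given by
\begin{equation}\label{logds}
\frac{3\alpha}{\beta B_0}=\frac{\ee^{1+\chi}}\chi,\qquad\mu=2(\chi-1).
\end{equation}
The Einstein limit at high curvature corresponds to $\beta=-1$. Any other negative $\beta$ is brought to this value by rescaling Newton's constant.

\begin{theorem}\label{thm:log}
(a) The model is admissible if and only if
\begin{equation}\label{logwindow}
\ee^2\le\frac{3\alpha}{\beta B_0}\le\frac89\,\ee^{17/8},
\end{equation}
that is, if and only if this ratio lies between approximately $7.389$ and $7.443$.

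(b) For $\beta=-1$, no admissible model has a solution with a $\Lambda$-like past.
\end{theorem}

\begin{proof}
(a) Suppose that a persistent solution has $E\to0$. Then $b\to0$ while the left side of (\ref{logeq}) stays bounded. So $u'+2(u-1)\to+\infty$ and $u\to\infty$, which is impossible.

There are at most two de Sitter points. By Theorem \ref{thm:late}, admissibility requires one with $1\le\chi\le9/8$. Since $\ee^{1+\chi}/\chi$ increases for $\chi\ge1$, this is (\ref{logwindow}). The same theorem gives sufficiency for $1<\chi\le9/8$.

At the endpoint $\chi=1$, expansion of (\ref{system}) gives
\[
h''+h'+h^2/E_*=O(h|h'|+h'^2+h^3+\rho).
\]
Consider the open set $0<h<\delta$, $0<\rho<h^3$, $h/(2E_*)<\lambda<1/4$, where $\lambda=-h'/h$. In it, $h$ and $\rho/h^3$ decrease, and
\[
\lambda'=\lambda^2-\lambda+h/E_*+O(h\lambda+h^2).
\]
For small $\delta$, $\lambda'$ is positive on the lower face and negative on the upper face. The set is therefore invariant, and in it $D>0$ and $-D'=h(\lambda-\rho/h)>0$.

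(b) Suppose that such a solution exists. Then $\alpha<0$, and there is a de Sitter point with $1\le\chi\le9/8$. Put $y=2D/|\alpha|$. Using $b=D/(u\Omega_{de})$ and (\ref{logds}), Eq.~(\ref{logeq}) becomes
\[
y-\ln y=\chi-\ln\chi-\ln(u\Omega_{de})+2-2d-d',\qquad 1\le\chi-\ln\chi<1.008 .
\]
At $x_3$ we have $u\Omega_{de}\ge2\Omega_{de}/(1+\Omega_{de})\ge2/3$, so
\[
y_3-\ln y_3<1.008+0.406+2-1.24-0.108<2.1 .
\]
Hence $0.1<y_3<3.3$. By (\ref{Evals}), $0.1<y_2<6.5$, and so $y_2-\ln y_2<4.7$. But at $x_2$ we have $u\Omega_{de}\le2/101$, which gives
\[
y_2-\ln y_2>1+3.92+2-0.04-0.016>6.8 .
\]
This is a contradiction.
\end{proof}

Part (b) uses only $x_2$ and $x_3$, so it needs (\ref{past}) only for $z\le10$. Part (a) excludes the Lagrangian with $\alpha=0.1$ and $\beta=-0.5$ considered in \cite{source}, for every $B_0$.

In the mixed model with $n<1$ and in the logarithmic model, a solution cannot end at finite $x$ while it obeys the WEC. Indeed, $E$ then lies between $\rho$ and its initial value, $u>1$, and (\ref{mixedeq}) or (\ref{logeq}) gives $u'\le\text{const}\cdot(1+u)$. A solution of these models that obeys the WEC today but is not persistent therefore violates it at a finite scale factor.

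\section{Conclusions}\label{V}

At the present epoch alone, all three families of $f(T,B)$ models were reported to have parameters for which the WEC holds with $\omega\simeq-1$ \cite{source}. Imposing the same requirement along solutions of the field equations separates them.

The power law family passes. With a small positive power of $B$ and a steep negative power of $T$, the WEC holds with $\omega$ as close to $-1$ as desired, from any finite redshift to the infinite future, on open sets of parameters and data. The mixed power law family, with an Einstein limit and $f_{BB}>0$, and the logarithmic family fail. They keep the WEC on a positive-measure set of solutions exactly in the regions (\ref{mixedwindow}) and (\ref{logwindow}), and these regions contain no model with a $\Lambda$-like past. The results also apply to $f(Q,C)$ gravity with vanishing connection, which has the same Friedmann equations \cite{liu}.

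The scope of these statements is limited in several ways. They concern a flat background with dust, and say nothing about radiation or inhomogeneous perturbations. In Theorem \ref{thm:power}, $z_1$ is arbitrary but finite, $n_0$ is not explicit, and the parameters must lie close to (\ref{corner}). I have not classified all admissible power law models. Finally, the WEC for an effective fluid is a hypothesis that data can test, and the DESI results hint that it was violated in the past \cite{desi}. A fit of the models (\ref{corner}) to such data, together with a study of their perturbations, would be a natural next step.

\end{document}
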